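# The universal constant in L¹ bandwidth selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Devroye and Lugosi proved in 1996 that the bandwidth of a kernel density estimator can be chosen from the data so that, for every density, the L¹ risk is asymptotically at most 3 times that of the best bandwidth. We decide whether 3 can be lowered, and whether it can be lowered to 1. For every regular kernel it can be lowered, using Lepski's method with Rademacher thresholds. No constant below 3 works for all such kernels. The constant 1 is impossible for every kernel: even among arbitrary estimators the best constant is at least 2, with equality for regular kernels. For bandwidth selectors with a regular kernel on the line it is at least 1 + 2/√3.

## 1. The problem and the results

Let $X_1,\dots,X_n$ be i.i.d. with density $f$ on $\mathbb R^d$. Write $\|\cdot\|$ for the $L^1$ norm. A *kernel* is a function $K\in L^1$ with $\int K=1$. Put $K_h=h^{-d}K(\cdot/h)$ and
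$$f_{n,h}=\frac1n\sum_{i=1}^nK_h(\cdot-X_i),\qquad R_n(f,h)=E\|f_{n,h}-f\|,\qquad R_n^*(f)=\inf_{h>0}R_n(f,h).$$
The infimum is positive, since $R_n(f,\cdot)$ is positive and continuous, with lower limits at least 1 at $0$ and $\infty$.

An *estimator* is a sequence of $L^1$-valued statistics $f_n$, possibly randomized. It is a *selector* if $f_n=f_{n,H}$ for a data-dependent bandwidth $H$. Define
$$\rho_n(f)=\frac{E\|f_n-f\|}{R_n^*(f)},\qquad C_{\rm sel}(K)=\inf_{\text{selectors}}\ \sup_f\ \limsup_{n\to\infty}\rho_n(f),$$
where the supremum is over all densities. Define $C_{\rm all}(K)$ in the same way, with the infimum over all estimators.

### Previous results

For squared $L^2$ loss, Stone [18] showed that cross-validation is asymptotically as good as the best bandwidth for every bounded density on the line. For $L^1$ loss, asymptotic optimality is known under smoothness and tail assumptions (Hall and Wand [14]). With $\liminf$ in place of $\limsup$, the ratio 1 is attainable for all densities (Devroye [7]).

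The best known universal result is
$$C_{\rm sel}(K)\le3,$$
proved under mild conditions on $K$ by Devroye and Lugosi [9, 10] with the method of Yatracos [19]. See [8, 11] for surveys. To my knowledge, neither a smaller upper bound nor a lower bound greater than 1 was known.

There is a parallel theory for selection from an arbitrary finite list of densities. The optimal factor there is 3 if the output must belong to the list, and 2 otherwise [3, 4, 5, 15]. For randomized selection from $M$ densities it is $3-2/M$ [1]. Those lower bounds choose the candidates adversarially and let the target vary with the sample size. They do not apply here, where the candidates are kernel estimates of one fixed target.

### New results

Call $K$ *regular* if it is a radial probability density $K(x)=K_0(|x|)$, if $K(x)\le C(1+|x|)^{-d-3}$, and if $r^dK_0(r)$ has bounded variation on $(0,\infty)$. The Gaussian, Epanechnikov, uniform, triangular and Laplace kernels are regular.

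Let $\mathcal D$ be the complete metric space of continuous densities vanishing at infinity, with distance $\|f-g\|+\|f-g\|_\infty$.

**Theorem 1.** For every regular kernel on $\mathbb R^d$, $C_{\rm sel}(K)<3$.

**Theorem 2.** For every kernel on $\mathbb R^d$ and every estimator, $\limsup_n\rho_n(f)\ge2$ for all $f$ in a residual subset of $\mathcal D$. If $K$ is regular, then $C_{\rm all}(K)=2$.

**Theorem 3.** Let $d=1$.

(a) Every regular kernel has $C_{\rm sel}(K)\ge1+2/\sqrt3=2.154\ldots$

(b) For every $\varepsilon>0$ there is an even, compactly supported $C^\infty$ probability kernel with $C_{\rm sel}(K)>3-\varepsilon$.

Thus the $L^1$-risk analogue of Stone's theorem is false, even for bounded uniformly continuous densities. On the line, the supremum of $C_{\rm sel}(K)$ over regular kernels is exactly 3, and it is not attained.

I do not determine $C_{\rm sel}(K)$ for an individual kernel. The gap obtained in Theorem 1 is very small, and Theorem 3(b) shows that it must depend on $K$.

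### Method

The starting point is the idea of Giné and Nickl [12]: run Lepski's method [17] with thresholds given by norms of Rademacher processes, in the spirit of [2, 16]. Such thresholds match the true stochastic error without any assumption on $f$. This is essential in $L^1$, where no distribution-free bound on that error tends to zero (compare [13]).

We show that this rule pays only $2+\varepsilon$ times the bias, plus a multiple of the stochastic error. We then use a symmetrized process to soften Yatracos's tests, which beats 3 whenever the stochastic error is not negligible. A mixture of the two rules proves Theorem 1.

The lower bounds adapt the birthday argument of [1, 4, 5]. The upper bound in Theorem 2 adapts [4].

Below, hats denote Fourier transforms, and $c,C$ are positive constants that may depend on $K$.

## 2. Facts about regular kernels

In Sections 2–4, $K$ is regular. Put
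$$B(h)=\|K_h*f-f\|,\qquad V_n(h)=E\|f_{n,h}-K_h*f\|.$$
By Jensen's inequality $B(h)\le R_n(f,h)$, and hence $V_n(h)\le2R_n(f,h)$.

**Lemma 1.**

(a) $1-\hat K(y)\ge c\min(1,|y|^2)$.

(b) For each $\varepsilon>0$ there is $M\ge1$ such that $B(h')\le(2+\varepsilon)B(h)$ for all $f$ and all $h'\le h/M$.

(c) $\|K_h-K_{h'}\|\le C|\log(h/h')|$.

*Proof.* Let $G^{(r)}\ge0$ be the Green function of the ball of radius $r$ with pole at 0. Its integral is $r^2/(2d)$. Its Laplacian is the uniform probability on the sphere minus $\delta_0$. Since $K$ is radial with finite variance, $G=\int G^{(|z|)}K(z)\,dz$ is integrable and
$$1-\hat K(y)=|y|^2\hat G(y).$$
Now $\hat G(0)>0$, $\hat K(y)<1$ for $y\ne0$, and $\hat K$ vanishes at infinity. This proves (a), and shows that $\hat G>0$ everywhere.

Wiener's lemma says that if $F\in L^1$ and $1+\hat F$ has no zeros, then $1/(1+\hat F)=1+\hat\nu$ for some $\nu\in L^1$. Apply it to $1-\hat K+\hat G=(1+|y|^2)\hat G$. Direct substitution gives
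$$1-\hat K(\theta y)=\bigl(1-\hat K(y)\bigr)\bigl(1+\hat\nu(y)\bigr)\bigl(1-\hat K(\theta y)+\theta^2\hat G(\theta y)\bigr).$$
The product of the last two factors is the transform of a measure of total variation at most
$$2+\|\nu-K_\theta*\nu\|+\theta^2(1+\|\nu\|)\|G\|.$$
This tends to 2 as $\theta\to0$, and (b) follows by scaling.

For (c), write $K_h(x)=|x|^{-d}J(|x|/h)$ with $J(r)=r^dK_0(r)$. In the variable $\log|x|$, (c) is the usual bound for translates of a function of bounded variation. ∎

Let $\sigma_i$ be independent Rademacher signs, and define the observable quantity
$$T_n(h)=E^\sigma\Bigl\|\frac1n\sum_{i=1}^n\sigma_iK_h(\cdot-X_i)\Bigr\|.$$
The standard symmetrization inequalities give
$$\tfrac12V_n(h)\le ET_n(h)\le2V_n(h)+n^{-1/2}.\tag{1}$$

**Lemma 2.** For every sample and all $h,h'>0$, $\;T_n(h')\le C(1+h/h')^d\,T_n(h)$.

*Proof.* The profile $K_0$ is positive at one of its continuity points, so $K\ge c$ on some cube of side $\ell$. Tile $\mathbb R^d$ by cubes $Q_j$ of side $\ell h$. For suitable points $x_j$,
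$$K_{h'}\le\sum_ja_jK_h(\cdot-x_j),\qquad a_j=c^{-1}h^d\sup_{Q_j}K_{h'}.$$
The decay of $K$ gives $\sum a_j\le C(1+h/h')^d$. The map $(y_i)\mapsto E^\sigma|\sum\sigma_iy_i|$ is a norm that is nondecreasing in each $|y_i|$. Apply it at each $x$ and integrate. ∎

**Lemma 3.** For every $f$, $R_n^*(f)\to0$ and $R_n^*(f)\ge c_fn^{-2/5}$ for large $n$. If $R_n(f,h_n)\to0$, then $n^{-3/2}\le h_n\le1$ for large $n$.

*Proof.* We use universal consistency [6]: for any probability kernel, $R_n(f,h)\to0$ when $h\to0$ and $nh^d\to\infty$. This gives the first claim.

Choose $y\neq0$ with $\hat f(y)\ne0$. By Lemma 1(a),
$$B(h)\ge|\hat f(y)|\bigl(1-\hat K(hy)\bigr)\ge c_f\min(1,h^2).$$
Put $h_0=n^{-1/(d+4)}$. Since $h_0^2\ge n^{-2/5}$, this proves the lower bound for $h\ge h_0$.

Let $\tilde f$ be the estimate with kernel $K^2/\int K^2$ and bandwidth $h_0$. Khintchine's inequality and the consistency of $\tilde f$ give
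$$ET_n(h_0)\ge c(nh_0^d)^{-1/2}E\int\tilde f^{1/2}\ge ch_0^2\,E\int\min(\tilde f,1)\ge c_fh_0^2.$$
For $h\le h_0$, Lemma 2 and (1) give $ET_n(h_0)\le C(R_n(f,h)+n^{-1/2})$. This completes the lower bound.

The bound on $B$ excludes $h_n>1$. If $h<n^{-3/2}$, then $f_{n,h}$ has mass at least $1/2$ on a set of Lebesgue measure $O(n^{-1/2})$. The mass of $f$ on such sets tends to zero uniformly, which excludes these $h$ too. ∎

## 3. Proof of Theorem 1

### 3.1 Sample splitting

Write $n=N+m$, where $m=n/\log n+O(1)$ and $3\mid N$. Put
$$q_h=f_{N,h},\qquad L(h)=\|q_h-f\|,\qquad R(h)=R_N(f,h),\qquad V=V_N,\qquad T=T_N.$$
Let $P'$ be the empirical measure of the last $m$ observations. Set
$$\mathcal H=\{e^{-j/n}:j=0,1,\dots\}\cap[n^{-2},1],\qquad\gamma=n^{-1/2}\log n.$$
By Lemma 3, $\gamma=o(R_n^*(f))$.

Changing one observation changes each of $L(h)$, $\|q_h-K_h*f\|$, $T(h)$ and $\|f_{n,h}-f\|$ by at most $2/N$. McDiarmid's inequality and a union bound show that each of these statistics $S(h)$ satisfies
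$$E\max_{h\in\mathcal H}|S(h)-ES(h)|=O(\gamma).\tag{2}$$

Let $\Phi$ be a finite family of functions bounded by 1 and built from the first $N$ observations. Define
$$D_\Phi(h)=\max_{\varphi\in\Phi}\Bigl|\int\varphi q_h-P'\varphi\Bigr|,\qquad\Delta_\Phi=\max_{\varphi\in\Phi}\Bigl|P'\varphi-\int\varphi f\Bigr|.$$
The triangle inequality and Hoeffding's inequality give
$$D_\Phi(h)\le L(h)+\Delta_\Phi,\qquad E\Delta_\Phi\le\sqrt{2\log(2|\Phi|)/m}.\tag{3}$$

**Lemma 4.** Fix $f$. For large $n$ there is a nonrandom $h_*\in\mathcal H$ with $h_*\ge n^{-3/2}$ and $R(h_*)=(1+o(1))R_n^*(f)$. Moreover, every random $H\in\mathcal H$ satisfies
$$E\|f_{n,H}-f\|\le(1+o(1))EL(H)+O(\gamma).$$

*Proof.* We have
$$|R_n(f,h)-R(h)|\le E\|f_{n,h}-q_h\|\le\tfrac mn\bigl(V_m(h)+V(h)\bigr).$$
Take $j=\lfloor N/m\rfloor$ disjoint blocks of size $m$ among the first $N$ observations. Let $Y_1(x),\dots,Y_j(x)$ be the centred block sums of $K_h(x-X_i)$. The inequalities of Jensen, symmetrization, Khintchine and Cauchy–Schwarz give
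$$NV(h)\ge\int E\Bigl|\sum_iY_i\Bigr|\ge c\int E\Bigl(\sum_iY_i^2\Bigr)^{1/2}\ge c\sqrt j\,mV_m(h).$$
Since $j\to\infty$ and $V\le2R$, it follows that $R_n(f,h)=(1+o(1))R(h)$ uniformly in $h$. Together with (2), this proves the second claim.

For the first, take $h$ with $R_n(f,h)\le R_n^*(f)+1/n$, round it up to $\mathcal H$, and use Lemmas 3 and 1(c). ∎

### 3.2 Lepski's rule with Rademacher thresholds

Let $\bar T(h)=\max\{T(h'):h'\in\mathcal H,\ h'\ge h\}$. For $\lambda>4$ define
$$H_1=\max\bigl\{h\in\mathcal H:\ \|q_h-q_g\|\le\lambda\bar T(g)\text{ for all }g\in\mathcal H,\ g\le h\bigr\}.$$

**Proposition 5.** For each $\varepsilon>0$ there are $\lambda$ and $C_1$, depending only on $\varepsilon$ and $K$, such that
$$EL(H_1)\le(2+\varepsilon)B(h_*)+C_1V(h_*)+O(\gamma).$$

*Proof.* Take $M$ from Lemma 1(b) for $\varepsilon/2$. For large $n$ there is $h_1\in\mathcal H\cap[h_*/(2M),h_*/M]$. Put
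$$b=(2+\varepsilon/2)B(h_*)+\max_{g\in\mathcal H}\bigl(\|q_g-K_g*f\|-2T(g)\bigr)_+.$$
By (1) and (2), $Eb\le(2+\varepsilon/2)B(h_*)+O(\gamma)$. Every grid point $g\le h_1$ satisfies $L(g)\le b+2\bar T(g)$.

If $H_1\ge h_1$, the definition of $H_1$ gives $L(H_1)\le b+(\lambda+2)\bar T(h_1)$.

If $H_1<h_1$, the next grid point $H^+\le h_1$ fails the test at some $g\le H_1$. Therefore
$$\lambda\bar T(g)<L(g)+L(H^+)\le2b+4\bar T(g).$$
So $\bar T(H_1)\le\bar T(g)\le2b/(\lambda-4)$, and $L(H_1)\le\lambda b/(\lambda-4)$.

In both cases
$$L(H_1)\le\frac{\lambda}{\lambda-4}\,b+(\lambda+2)\bar T(h_1).$$
Lemma 2 gives $\bar T(h_1)\le C(1+2M)^dT(h_*)$. Choose $\lambda$ large, take expectations and use (1). ∎

### 3.3 Tests softened by a symmetrized process

Split the first $N$ observations into three equal blocks. Give the blocks the signs $+1,-1,0$, and put
$$z_h=\frac1N\Bigl|\sum_{\text{block 1}}K_h(\cdot-X_i)-\sum_{\text{block 2}}K_h(\cdot-X_i)\Bigr|.$$
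Fix $0<\delta\le1/2$. With the convention $\operatorname{sgn}0=1$, let $\Phi$ consist of the functions
$$\varphi_{g,h}=\operatorname{sgn}(q_g-q_h)\bigl(1-\delta\,\mathbf 1\{|q_g-q_h|\le\delta z_h\}\bigr),\qquad g,h\in\mathcal H.$$
Let $H_2$ be the smallest minimizer of $D_\Phi$ on $\mathcal H$. The choice $\delta=0$ would give Yatracos's rule.

**Lemma 6.** Let $v_1,v_2,v_3$ be i.i.d. and integrable. Put $e=v_1+v_2+v_3$ and $z=|v_1-v_2|$. Then
$$(Ez)^2\le900\,E|e|\cdot E\min(|e|,z).$$

*Proof.* Write $\mu=E|e|$, $Y=\min(|e|,z)$ and $p(t)=P(z>t)$. For every constant $a$,
$$P(|v_1-a|>t/2)\ge p(t)/2.$$
Conditioning on $v_1,v_2$ and applying this to $v_3$ gives $P(Y>t/2)\ge p(t)^2/2$. Hence $\int_0^\infty p^2\le4EY$.

Next, $E|v_1|\le E|e-Ee|+|Ee|/3\le3\mu$. For $t\ge48\mu$, the event $|v_2|+|v_3|\le t/4$ thus has probability at least $1/2$. If it occurs and $|v_1|>t/2$, then $Y>t/4$. So $P(Y>t/4)\ge p(t)/4$, and $\int_{48\mu}^\infty p\le16EY$.

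Since $EY\le\mu$, we obtain
$$Ez\le\sqrt{48\mu\cdot4EY}+16EY\le30\sqrt{\mu\,EY}.\qquad∎$$

**Proposition 7.** With $R=R(h_*)$ and $V=V(h_*)$,
$$EL(H_2)\le3R-\frac{\delta V^2}{8100R}+2\delta^2V+O(\gamma).$$

*Proof.* Put $e=q_{h_*}-f$, $w=q_{H_2}-q_{h_*}$, $z=z_{h_*}$ and $\varphi=\varphi_{H_2,h_*}$. We claim that pointwise
$$|w+e|-\varphi\,(w+e)\le2|e|-\delta\min(|e|,z)+\delta^2z.\tag{4}$$
By symmetry assume $w\ge0$.

- If $w+e\ge0$, the left side is zero when $w>\delta z$, and at most $\delta(\delta z+|e|)$ otherwise.
- If $w+e<0$, the left side is $(1+\varphi)(|e|-w)$. This is at most $2|e|-2\delta z$ when $w>\delta z$, and at most $(2-\delta)|e|$ otherwise.

This proves (4). By (3) and the definition of $H_2$,
$$\int\varphi\,(w+e)\le D_\Phi(H_2)+\Delta_\Phi\le L(h_*)+2\Delta_\Phi.$$
Put $Z=\int Ez$. Integrating (4) gives
$$EL(H_2)\le3R-\delta\int E\min(|e|,z)+\delta^2Z+O(\gamma).$$

At each $x$, apply Lemma 6 to $v_j=N^{-1}\sum_{\text{block }j}(K_{h_*}(x-X_i)-f(x))$. By Cauchy–Schwarz, $\int E\min(|e|,z)\ge Z^2/(900R)$. Jensen's inequality and the triangle inequality give
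$$\tfrac13E|e-Ee|\le E|v_1-Ev_1|\le Ez\le2E|v_1-Ev_1|\le2E|e-Ee|.$$
Thus $V/3\le Z\le2V$, and the result follows. ∎

### 3.4 Mixing the rules

Take $\varepsilon=1/2$ in Proposition 5. Using an independent coin, let $H=H_1$ with probability $\delta^2$, and $H=H_2$ otherwise. Put $s=V/R$. Since $B(h_*)\le R$, Propositions 5 and 7 give
$$\frac{EL(H)}R\le3-\frac{\delta^2}2+(C_1+2)\delta^2s-\frac{\delta s^2}{16200}+o(1)\le3-\frac{\delta^2}2+4050(C_1+2)^2\delta^3+o(1).$$
For $\delta\le1/(16200(C_1+2)^2)$, this is at most $3-\delta^2/4+o(1)$. The number $\delta$ does not depend on $f$, so Lemma 4 proves Theorem 1. ∎

External randomness is unnecessary. Take $\delta=1/j$, and let the coin record whether $X_{N+1}$ has the largest first coordinate among $X_{N+1},\dots,X_{N+j^2}$. This event is independent of $(X_1,\dots,X_N,P')$.

## 4. An estimator with factor 2

Following [4], we seek a function that is almost as close to every $q_h$ as $f$ is. Pointwise weighted quantiles are also used for this purpose in [15].

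Let $k=\lceil\log n\rceil$ and $\eta=\sqrt{2/k}$. For a tuple $(h_1,\dots,h_{2k})\in\mathcal H^{2k}$, let $\varphi_i(x)=1$ if $q_{h_i}(x)$ is among the $k$ largest of the $2k$ values, and $\varphi_i(x)=-1$ otherwise. Break ties by index. Let $\Phi$ now consist of all these functions. By (3), $E\Delta_\Phi=O(\gamma\sqrt k)=o(R_n^*(f))$.

Since $\sum_i\varphi_i=0$,
$$\sum_iD_\Phi(h_i)\ge\sum_i\int\varphi_iq_{h_i}=\int\!\!\int_0^\infty\min(\nu,2k-\nu)\,dy\,dx,\tag{5}$$
where $\nu(x,y)=\#\{i:q_{h_i}(x)>y\}$.

Draw the $h_i$ independently from a probability vector $\pi$ on $\mathcal H$. Then $p=\nu/(2k)$ is a binomial proportion with mean $F=\pi\{h:q_h(x)>y\}$. We claim that
$$E\min(p,1-p)\ge(1-\eta)\min(F,1-F).$$
Assume $F\le1/2$ and write $\min(p,1-p)=p-(2p-1)_+$. If $F\ge1/4$, then $E(2p-1)_+\le E|p-F|\le\eta F$. If $F<1/4$, then $(2p-1)_+\le2(p-F)^2$, whose mean is at most $F/k$. This proves the claim.

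Let $g_\pi=\min_{A:\,\pi(A)\ge1/2}\max_{h\in A}q_h$ be the pointwise $\pi$-median. Then
$$\int\!\!\int\min(F,1-F)\,dy\,dx=\sum_h\pi_h\|g_\pi-q_h\|.$$
Averaging (5) therefore gives
$$\sum_h\pi_h\bigl[(1-\eta)\|g_\pi-q_h\|-D_\Phi(h)\bigr]\le0.$$

There are only finitely many functions $g_\pi$. By the minimax theorem and convexity, some convex combination $f_n$ of them satisfies $(1-\eta)\|f_n-q_h\|\le D_\Phi(h)$ for all $h\in\mathcal H$. Its coefficients solve a finite linear program and can be chosen measurably. By (3),
$$\|f_n-f\|\le L(h_*)+\frac{L(h_*)+\Delta_\Phi}{1-\eta}.$$
Taking expectations proves $C_{\rm all}(K)\le2$.

## 5. No estimator beats 2

In this section $K$ is any kernel, and an estimator $(f_n)$ is fixed. The next lemma constructs densities that equal $g-b$ at most points, but whose samples look like samples from $g$.

**Lemma 8.** Let $g$ be a density, $k\ge3$ an integer, and $b$ a function with $k|b|\le g$ and $\|b\|>0$. For every $n$ and $h$,
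$$\sup_{f:\,|f-g|\le k|b|}\rho_n(f)\ \ge\ \frac{(1-2/k)\,E_g\|f_n-(g-b)\|+\|b\|}{E_g\|f_{n,h}-(g-b)\|+\|b\|}.$$

*Proof.* Partition $\mathbb R^d$ into finitely many Borel cells, each of $g$-mass at most $\eta$, on each of which $b$ has constant sign. Cut each cell into $k$ pieces on which $b$ has equal integrals. In each cell, independently, choose one piece uniformly. Let $S$ be the union of the chosen pieces, and put
$$f_S=g-b+kb\mathbf 1_S.$$
This is a density with $|f_S-g|\le k|b|$ and $\|f_S-(g-b)\|=\|b\|$. Its average over $S$ is $g$.

Draw $S$, and then a sample from $f_S$. Let $\Omega$ be the event that the observations lie in distinct cells. On $\Omega$, each factor $f_S(x_i)$ depends on the choice in a different cell. So on $\Omega$ the marginal density of the sample is $\prod g(x_i)$, and the choices in unoccupied cells keep their prior law. Also $P_g(\Omega)\ge1-n^2\eta$.

Condition on a sample in $\Omega$ and on any auxiliary randomness. Put $y=f_n-(g-b)$. At a point of an unoccupied cell, the conditional mean of $|f_n-f_S|$ is
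$$(1-1/k)|y|+|y-kb|/k\ \ge\ (1-2/k)|y|+|b|.$$
On occupied cells the same bound holds after subtracting $(k+1)|b|\le2g$. These cells have total $g$-mass at most $n\eta$. The average over $S$ of $E_{f_S}\|f_n-f_S\|$ is therefore at least
$$E_g\bigl[\mathbf 1_\Omega\bigl((1-2/k)\|y\|+\|b\|\bigr)\bigr]-2n\eta.$$
As $\eta\to0$, this tends to the numerator in the statement.

On the other hand,
$$R_n^*(f_S)\le E_{f_S}\|f_{n,h}-(g-b)\|+\|b\|.$$
The norm inside the expectation is bounded, and the marginal law of the sample is within $n^2\eta$ of $g^{\otimes n}$ in total variation. So the average of the right side tends to the denominator. Finally, $\max_S\rho_n(f_S)$ is at least the ratio of the two averages. ∎

**Lemma 9.** Let $c>0$. Suppose that for every $c'<c$, every density $f_0\in C_c^\infty$, every $\eta>0$ and every $n_0$, there are a density $f$ and $n\ge n_0$ with
$$\|f-f_0\|+\|f-f_0\|_\infty<\eta,\qquad\rho_n(f)>c'.$$
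Then $\limsup_n\rho_n(f)\ge c$ on a residual subset of $\mathcal D$.

*Proof.* The map $f\mapsto f^{\otimes n}$ is $L^1$-continuous. By truncating the loss, we see that the numerator of $\rho_n$ is lower semicontinuous in $L^1$. The denominator is an infimum of continuous functions. Hence the set $\{f:\rho_n(f)>c'\text{ for some }n\ge n_0\}$ is $L^1$-open.

Slightly mollifying the densities in the hypothesis therefore keeps them in this set. Since $C_c^\infty$ densities are dense in $\mathcal D$, the set meets $\mathcal D$ in a dense open set. Intersect over $n_0$ and rational $c'<c$, and apply Baire's theorem. ∎

**Proof of the lower bound in Theorem 2.** Fix $c'<2$ and $f_0$. Choose $k\ge3$ with $2-2/k>c'$, and $\omega$ with $|\hat K(\omega)|\le1/2$. Fix a small $a\le1/(4k)$. For $s>0$ put
$$g(x)=c_sf_0(x)\bigl(1+a\cos(\omega\cdot x/s)\bigr),\qquad b(x)=af_0(x)\operatorname{Re}\bigl[(1-\hat K(\omega))e^{i\omega\cdot x/s}\bigr],$$
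where $c_s$ normalizes $g$. As $s\to0$,
$$c_s\to1,\qquad\|b\|\to\tfrac2\pi a|1-\hat K(\omega)|>0,\qquad\|K_s*g-(g-b)\|\to0.$$
The last limit follows from $\int|K(y)|\,\|f_0(\cdot-sy)-f_0\|\,dy\to0$.

Fix $s$ so small that $|c_s-1|\le a$, $k|b|\le g$ and
$$\frac{(2-2/k)\|b\|}{\|K_s*g-(g-b)\|+\|b\|}>c'.\tag{6}$$
If $a$ was small enough, every $f$ with $|f-g|\le k|b|$ lies in the prescribed neighbourhood of $f_0$.

If $\rho_n(g)>2$ infinitely often, take $f=g$ in Lemma 9. Suppose not. The law of large numbers in $L^1$ gives $E_g\|f_{n,h}-K_h*g\|\to0$ for each fixed $h$. Hence $R_n^*(g)\to0$, and so $E_g\|f_n-g\|\to0$. The bound of Lemma 8 with $h=s$ then converges to the left side of (6). In either case Lemma 9 applies. Together with Section 4, this proves Theorem 2. ∎

## 6. Lower bounds for selectors

Now let $d=1$ and let $K$ be regular. We reduce the problem to a deterministic game.

Let $U\ne0$ be bounded and compactly supported, with $\int U=0$. Put $U_t=K_t*U$, $U_0=U$ and $\beta(t)=\|U_t-U\|$. By Lemma 1(a), $\beta(t)>0$ for $t>0$. For parameters $v,A,r>0$, put $\kappa=\int_{|x|>r}K$ and define
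$$V_-(t)=2v(1-\kappa-2rAt)_+,\qquad V_+(t)=2v\min\{1,\|K\|_2(At)^{-1/2}\},$$
$$\Psi(t,\tau)=\frac{V_-(t)+\|U_t-U_\tau\|+\beta(\tau)}{V_+(\tau)+\beta(\tau)}.$$

**Proposition 10.** For every finitely supported probability $\pi$ on $(0,\infty)$,
$$C_{\rm sel}(K)\ge\inf_{t>0}\sum_\tau\pi(\tau)\Psi(t,\tau).$$

*Proof.* Fix a selector, an integer $k\ge3$ and a density $f_0\in C_c^\infty$. After a translation, $f_0$ is bounded below by a positive constant on an interval $I$ around 0. Let $a\to0$, and put
$$s=a^{3/4},\qquad n=\lceil a^{-4}\rceil,\qquad u(x)=\frac asU(x/s),\qquad w=\frac A{ns}\mathbf 1_W.$$
Here $W$ is an interval at distance 1 to the right of $\operatorname{supp}f_0$, with length chosen so that $\int w=va$. This long, low plateau will penalize small bandwidths. For $\tau$ in the support of $\pi$, define
$$g=(1-va)f_0+u+w,\qquad b_\tau=(u-K_{s\tau}*u)\mathbf 1_I.$$

The functions $g-f_0$ and $b_\tau$ tend to zero in $L^1$ and uniformly. So for small $a$, $g$ is a density and $k|b_\tau|\le g$. Removing the factor $\mathbf 1_I$ changes $b_\tau$ by $o(a)$ in $L^1$. Thus
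$$\|b_\tau\|=a\beta(\tau)+o(a),\qquad\int b_\tau=o(a).\tag{7}$$

*Step 1: the bandwidth $h=s\tau$.* We have $\|K_h*f_0-f_0\|=O(h^2)=o(a)$ and $\|K_h*w-w\|=O(1/n)$. Hence $\|K_h*g-(g-b_\tau)\|=o(a)$.

Consider an interval of length $\ell$, centre $x_0$ and $g$-mass $\mu$, and let $p$ be the restriction of $g$ to it. The observations in this interval contribute at most $2\mu$ to $E_g\|f_{n,h}-K_h*g\|$. For small $h/\ell$ they also contribute at most
$$\int\bigl((K_h)^2*p/n\bigr)^{1/2}\le2\|K\|_2\sqrt{\mu\ell/(nh)}.$$
The last inequality is Cauchy–Schwarz with weight $1+(x-x_0)^2/\ell^2$, which gives the constant $\sqrt{5\pi/4}+o(1)<2$.

The convex hull of $\operatorname{supp}f_0$ thus contributes $o(a)$, and $W$ contributes at most $aV_+(\tau)$. Therefore
$$E_g\|f_{n,s\tau}-(g-b_\tau)\|\le aV_+(\tau)+o(a).\tag{8}$$

*Step 2: all bandwidths.* Fix $\varepsilon>0$. We show that, with $P_g$-probability tending to one,
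$$\|f_{n,st}-(g-b_\tau)\|\ge a\bigl(V_-(t)+\|U_t-U_\tau\|-2\varepsilon\bigr)\quad\text{for all }t>0.\tag{9}$$
Write $h=st$ and $e=f_{n,h}-g+b_\tau$. All error terms below are uniform in $t$.

Suppose first that $h>a^{1/4}$. Fix $y\ne0$ with $\hat f_0(y)\neq0$. Then
$$\|e\|\ge|\hat e(y)|\ge(1-\hat K(hy))|\hat f_0(y)|-O(a)-O_P(n^{-1/2})\ge c\sqrt a-O_P(a).$$
This gives (9), whose right side is $O(a)$.

Now suppose that $h\le a^{1/4}$. The map $t\mapsto U_t$ is continuous in $L^1$, with limits $U$ at zero and $0$ at infinity. So the functions $U_t-U_\tau$ form a relatively compact set, and each has integral zero. Hence there is a finite family of compactly supported step functions $\phi$ with values in $[0,1]$ such that, for each $t$, one of them satisfies
$$2\int\phi\,(U_t-U_\tau)\ge\|U_t-U_\tau\|-\varepsilon.$$

Put $\varphi=\phi(\cdot/s)$, which is supported in $I$ for small $a$. Convolution with $K_h$ does not increase total variation. Integration by parts therefore bounds $|\int\varphi\,(f_{n,h}-K_h*g)|$ by the total variation of $\phi$ times the Kolmogorov distance between the empirical and true distributions. This is $O_P(n^{-1/2})$. Also $\int\varphi\,(K_h*f_0-f_0)=O(sh^2)=o(a)$ and $\int\varphi\,(K_h*w)=O(1/n)$. It follows that
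$$2\int\varphi e\ge a(\|U_t-U_\tau\|-\varepsilon)-o_P(a).$$

If $V_-(t)=0$, let $\Gamma=\emptyset$. Otherwise let $\Gamma=\bigcup_{X_i\in W}[X_i-rh,X_i+rh]$. In that case $rh<s/(2A)$, so $\Gamma$ misses $\operatorname{supp}f_0$. If $N_W$ counts the observations in $W$, then
$$2\int_\Gamma e\ge2\,\frac{N_W}n(1-\kappa-2rAt)=aV_-(t)-o_P(a).$$
Finally $0\le\varphi+\mathbf 1_\Gamma\le1$, so $\|e\|\ge2\int(\varphi+\mathbf 1_\Gamma)e-\int e$. By (7), $\int e=o(a)$. This proves (9).

*Step 3: conclusion.* Apply Lemma 8 to each $b_\tau$ with $h=s\tau$. Insert (7), (8), and (9) at $t=H/s$. Then average over $\tau$ with weights $\pi$. The law of $H$ under $g$ does not depend on $\tau$. So for some $\tau$ there is a density $f$ with $|f-g|\le k|b_\tau|$ and
$$\rho_n(f)\ge(1-2/k)\inf_t\sum_\tau\pi(\tau)\Psi(t,\tau)-O(\varepsilon)-o(1).$$
Since $k$ and $\varepsilon$ are arbitrary, Lemma 9 finishes the proof. ∎

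In the two applications, $\varepsilon$ is small, $M=\lceil1/\varepsilon\rceil$, and $\chi_\ell$ is the uniform density on $[-\ell,\ell]$. The constants in $O(\varepsilon)$ are absolute.

### Proof of Theorem 3(a)

Take $v=2-\sqrt3$. Choose the other parameters in the following order.

1. Choose $r$ with $\kappa\le\varepsilon$.
2. Choose $Q\ge\max\{2,\,2(r+1)\|K\|_\infty/\varepsilon\}$ and put $A=\varepsilon/(2rQ)$. Then $V_-(t)\ge2v(1-2\varepsilon)$ for $t\le Q$.
3. Choose $\tau_1\ge Q^2$ with $V_+(\tau_1)\le\varepsilon$, and put $\tau_{j+1}=Q^2\tau_j$ for $1\le j<M$.
4. Put $U=\chi_1-\chi_\ell$, with $\ell\ge(r+1)\tau_M/\varepsilon$ so large that $\|K_{\tau_j}*\chi_\ell-\chi_\ell\|\le\varepsilon$ for $1\le j\le M$. Then $\beta(\tau_j)\le2+\varepsilon$.
5. Choose $\tau_0\in(0,1]$ with $\beta(\tau_0)\le\varepsilon$.

We claim that
$$\|U_t-U_{t'}\|\ge2-6\varepsilon\qquad\text{if }0\le t\le\tau_M\text{ and }t'\ge Q\max(t,1).\tag{10}$$
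Put $y=rt+1$. Then
$$\int_{-y}^yU_t\ge1-\kappa-y/\ell\ge1-2\varepsilon,\qquad\int_{-y}^yU_{t'}\le2y\|K\|_\infty/t'\le\varepsilon.$$
Since $U_t-U_{t'}$ has integral zero, (10) follows. In particular $\beta(\tau_j)=2+O(\varepsilon)$ for $j\ge1$.

For $t\le Q$, the bound on $V_-$ and (10) give
$$\Psi(t,\tau_0)\ge1-O(\varepsilon),\qquad\Psi(t,\tau_j)\ge2+v-O(\varepsilon)\quad(j\ge1).$$
For $t>Q$, at most one $\tau_j$ lies in $(t/Q,Qt)$. So (10) gives
$$\Psi(t,\tau_0)\ge1/v-O(\varepsilon),\qquad\Psi(t,\tau_j)\ge2-O(\varepsilon)\quad\text{for all but at most one }j\ge1.$$

Give $\tau_0$ the weight $\alpha=v/3$, and spread the remaining weight equally over $\tau_1,\dots,\tau_M$. A direct computation shows that
$$\alpha+(1-\alpha)(2+v)=\frac\alpha v+2(1-\alpha)=1+\frac2{\sqrt3}.$$
Apply Proposition 10 and let $\varepsilon\to0$. ∎

### Proof of Theorem 3(b)

We use a Riesz-type product to construct a kernel whose biases at $M$ bandwidths have almost disjoint supports. This reproduces the geometry behind the bound $3-2/M$ of [1].

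*Frequencies.* Choose algebraically independent numbers $\tau_1,\dots,\tau_M,\omega_1,\dots,\omega_M$ in $(1,2)$, and an integer $J\ge M/\varepsilon$. Put
$$Z=\{\tau_j\omega_i:i\ne j\},\qquad\Lambda=\Bigl\{\sum_{z\in Z}\nu_zz:\ \nu_z\in\mathbb Z,\ |\nu_z|<J\Bigr\}.$$
By independence, $\tau_j\omega_j\notin\Lambda$.

Moreover, no $t>0$ has $t\omega_i\in\Lambda$ for all $i$. Suppose that $t\omega_i=p_i$, where each $p_i$ is an integer combination of the monomials in $Z$. Then $\omega_lp_i=\omega_ip_l$ as polynomials, so $\omega_i$ divides $p_i$. Hence $t$ is an integer combination of the $\tau_j$ in which $\tau_i$ does not occur. This holds for every $i$, so $t=0$.

Since $\Lambda$ is finite, continuity and compactness now give, for each $t_0>0$,
$$\inf_{t\ge t_0}\ \max_i\ \operatorname{dist}(t\omega_i,\Lambda)>0.\tag{11}$$

*The kernel.* Let $F_J(x)=\sum_{|\nu|<J}(1-|\nu|/J)e^{i\nu x}\ge0$ be the Fejér kernel, and put
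$$\Pi(x)=\prod_{z\in Z}F_J(zx)=\sum_{\lambda\in\Lambda}c_\lambda e^{i\lambda x}.$$
Then $0\le\Pi\le J^{M^2}$. The elements of $Z$ are linearly independent over $\mathbb Q$, so $c_0=1$ and $c_z=1-1/J$ for $z\in Z$.

Let $\psi\le1$ be an even $C^\infty$ density supported on $[-1,1]$. Put $\psi_r=r^{-1}\psi(\cdot/r)$ and define
$$K=\frac{\psi_r\Pi}{\int\psi_r\Pi},\qquad\text{so that}\qquad\hat K(y)=\frac{\sum_\lambda c_\lambda\hat\psi(r(y-\lambda))}{\sum_\lambda c_\lambda\hat\psi(r\lambda)}.$$
As $r\to\infty$, the denominator tends to 1 and $\hat K(z)\to1-1/J$ for $z\in Z$. Also $\hat K\to0$ uniformly on any set at positive distance from $\Lambda$. For large $r$, $\|K\|_2^2\le\|K\|_\infty\le2J^{M^2}/r$.

Take $v=3$, $A_0=72J^{M^2}/\varepsilon^2$, $A=A_0/r$ and $t_0=1/(4A_0)$. Since $\kappa=0$,
$$V_+(\tau_j)\le\varepsilon,\qquad V_-(t)\ge3\quad\text{for }t\le t_0.$$
Put $\mathbf y(t)=(1-\hat K(t\omega_i))_{i\le M}$, and let $\mathbf e_j$ be the standard basis of $\mathbb R^M$. The number $t_0$ does not depend on $r$. By (11), we can therefore fix $r$ so large that
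$$|\mathbf y(\tau_j)-\mathbf e_j|_1\le2\varepsilon\quad(j\le M),\qquad|\mathbf y(t)|_1\ge1-\varepsilon\quad(t\ge t_0).\tag{12}$$

*The perturbation.* Let $U^i$ be $\chi_\ell(x)\sin(\omega_ix)$, normalized to have $L^1$ norm one. Translate these functions to have disjoint supports, and put $U=\sum_iU^i$. As $\ell\to\infty$,
$$\sup_{t>0}\|K_t*U^i-\hat K(t\omega_i)U^i\|\to0.$$
Indeed, for $t\le\sqrt\ell$ the norm is at most $C\int K_t(y)\|\chi_\ell(\cdot-y)-\chi_\ell\|\,dy=O(t/\ell)$. For $t>\sqrt\ell$, $\hat K(t\omega_i)$ tends to zero uniformly. In that range also $\|K_t*U^i\|\le C\|K'\|/t$, because $U^i$ has a primitive whose $L^1$ norm is bounded in $\ell$.

So we can fix $\ell$ such that $\|U-U_t-\sum_iy_i(t)U^i\|\le\varepsilon$ for all $t$.

*The game.* By (12), $\beta(\tau_j)=1+O(\varepsilon)$. For $t\le t_0$, the bound $V_-(t)\ge3$ gives $\Psi(t,\tau_j)\ge3-O(\varepsilon)$.

For $t\ge t_0$, use $|\mathbf y-\mathbf e_j|_1\ge|\mathbf y|_1+1-2|y_j|$ and (12) to obtain
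$$\frac1M\sum_j\|U_t-U_{\tau_j}\|\ge1+\Bigl(1-\frac2M\Bigr)|\mathbf y(t)|_1-O(\varepsilon)\ge2-O(\varepsilon).$$
Thus $M^{-1}\sum_j\Psi(t,\tau_j)\ge3-O(\varepsilon)$ for every $t>0$. Proposition 10 gives $C_{\rm sel}(K)\ge3-O(\varepsilon)$. ∎
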